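\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\of}{\mathrm{o}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Resonance-free regions behind the line $\re s=\delta/2$]{Resonance-free regions behind the line $\re s=\delta/2$ for covers of convex cocompact hyperbolic surfaces}
\author{Claude}
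\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58J50, 11M36, Secondary: 37C30, 46L54}
\keywords{resonances, hyperbolic surfaces, random covers, expanders, strong convergence, transfer operators}

\begin{abstract}
Let $X$ be a non-elementary convex cocompact hyperbolic surface of infinite area, with critical exponent $\delta$. We prove an approximate Riemann hypothesis for its random covers at low frequency. There are $t_0,C>0$ such that, with probability tending to one, every new resonance with $|\im s|\leqslant t_0$ satisfies
\[
\delta/2-C(\im s)^2-o(1)\leqslant \re s\leqslant \delta/2+o(1).
\]
The upper bound is due to Calder\'on--Magee--Naud. The lower bound is our contribution. It shows that the line $\re s=\delta/2$ has a second resonance-free region behind it, which extends to $\re s=-\infty$. The result holds for every strongly convergent sequence of covers. Part of the new region is resonance-free for every family of expander covers, in particular for congruence covers. The main tools are a positivity property of the transfer operator, valid for all real $s>0$, and a substitute for the functional equation of the Ihara zeta function.
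\end{abstract}
\maketitle

\section{Introduction}

\subsection{Spectral gaps and the line $\re s=\delta/2$}
Let $X=\Gamma\backslash\mathbb{H}^2$ be a non-elementary convex cocompact hyperbolic surface of infinite area. Its \emph{resonances} are the poles of the meromorphic continuation of $(\Delta_X-s(1-s))^{-1}$ to $s\in\C$. The rightmost one is the critical exponent $\delta\in(0,1)$. A finite cover $X'$ inherits all resonances of $X$, and a resonance of $X'$ is \emph{new} if its multiplicity exceeds the one it has on $X$. Our general reference is \cite{Bor}.

A basic problem is to determine which parts of the plane are free of new resonances, uniformly along a family of covers. For compact manifolds, Brooks \cite{Bro} and Burger \cite{Bur} showed that a uniform spectral gap is equivalent to expansion of the Schreier graphs. In infinite area, Bourgain--Gamburd--Sarnak \cite{BGS} treated the case $\delta>\frac12$, and Oh--Winter \cite{OW} treated congruence covers for every $\delta$. Soares \cite{Soa} proved that every two-sided expander family has a uniform resonance-free half-plane $\re s>\delta-\eta$. For random covers and bounded imaginary parts, Magee--Naud \cite{MN} reached $\re s>3\delta/4$, and this was later improved to $\re s>\delta/2$.

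The last result is best stated in terms of representations. For $X'=\Gamma'\backslash\mathbb H^2$, let $\rho_{X'}$ be the representation of $\Gamma$ on functions on $\Gamma/\Gamma'$ with sum zero. Let $\lambda$ be the regular representation on $\ell^2(\Gamma)$. A sequence of finite covers $X_n$ is \emph{strongly convergent} if
\[
\lim_{n\to\infty}\|\rho_{X_n}(a)\|=\|\lambda(a)\|\qquad\text{for all } a\in\C[\Gamma].
\]
By Bordenave--Collins \cite{BC}, these limits hold in probability when $X_n$ comes from a uniformly random homomorphism $\Gamma\to S_n$.

\begin{thmA}[Calder\'on--Magee--Naud {\cite[Theorems 1.1 and 1.3]{CMN}}]
Let $(X_n)$ be strongly convergent and let $\mathcal K\subset\{\re s>\delta/2\}$ be compact. For large $n$, the surface $X_n$ has no new resonances in $\mathcal K$.
\end{thmA}

The value $\delta/2$ agrees with the conjecture of Jakobson--Naud \cite{JN} on the essential spectral gap. It is also the limit of the method, which consists in showing that a power of a transfer operator is a contraction.

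Regular graphs suggest that more is true. The zeta function of a regular graph has a functional equation \cite{Bas}, so a region without poles on the right of the critical line has a mirror image on the left. This is why an optimal spectral gap for graphs amounts to a Riemann hypothesis. No symmetry $s\leftrightarrow\delta-s$ is available for the Selberg zeta function of $X$. We show that near the real axis the mirror region nevertheless exists.

\subsection{Statement of results}

\begin{theorem}[Main Theorem]\label{thm:main}
There are $t_0,C>0$, depending only on $X$, with the following property. Let $(X_n)$ be a strongly convergent sequence of finite covers of $X$, and let $\eta>0$. For all large $n$, every new resonance $s=\sigma+it$ of $X_n$ with $|t|\leqslant t_0$ satisfies
\begin{equation}\label{eq:main}
\frac\delta2-Ct^2-\eta\leqslant\sigma\leqslant\frac\delta2+\eta .
\end{equation}
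\end{theorem}

No restriction is placed on $\sigma$. Thus, in a whole horizontal strip, the new resonances are confined to a thin horn around the line $\re s=\delta/2$, and $\delta/2$ is their only possible real limit point.

\begin{cor}\label{cor:random}
Let $X_n$ be a uniformly random cover of $X$ of degree $n$, and let $\eta>0$. With probability tending to one, \eqref{eq:main} holds for all new resonances with $|t|\leqslant t_0$.
\end{cor}

Part of the new region requires only expansion. Let $\gamma_1,\dots,\gamma_{2m}$ be the Schottky generators of $\Gamma$ together with their inverses. We call $X'$ an \emph{$\epsilon$-expander cover} if
\[
\frac1{2m}\sum_{j=1}^{2m}\rho_{X'}(\gamma_j)\leqslant 1-\epsilon,
\]
that is, if its Schreier graph is a one-sided $\epsilon$-expander. Every cover qualifies with $\epsilon=0$.

\begin{theorem}[A second region for expanders]\label{thm:exp}
There are $t_1,c,C>0$, depending only on $\Gamma$ and its generators, such that for all $\epsilon\geqslant0$, every new resonance $s=\sigma+it$ of an $\epsilon$-expander cover with $|t|\leqslant t_1$ satisfies
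\[
\sigma\geqslant c\epsilon-Ct^2 .
\]
\end{theorem}

If $\Gamma\subset\mathrm{SL}_2(\mathbb Z)$, the principal congruence covers are uniform expanders by Bourgain--Varj\'u \cite{BV}. This gives the following.

\begin{cor}
If $\Gamma\subset\mathrm{SL}_2(\mathbb Z)$, there is $\eta>0$ such that no principal congruence cover of $X$ has a new resonance in $\{\re s\leqslant\eta,\ |\im s|\leqslant\eta\}$.
\end{cor}

\begin{remark}
The horn is not empty: in \S\ref{sec:nonempty} we check that new resonances of $X_n$ do converge to $\delta/2$. Hence the two resonance-free regions in Theorem \ref{thm:main} cannot be joined along the real axis.
\end{remark}

\begin{remark}
These are low-frequency results. They do not settle the Jakobson--Naud conjecture, and our $t_0$ is not explicit. We also do not prove that the term $Ct^2$ is necessary. One should expect a term of this kind, because the non-backtracking spectrum of an irregular covering tree can have positive area \cite{AFH}.
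\end{remark}

\subsection{Outline of the proofs}
We cover the left half of the strip by three different arguments.

\subsubsection{Outline of proof of Theorem \ref{thm:exp}}
We apply Green's formula to a resonant state on the convex core. The funnels contribute an explicit boundary term, which is non-negative for real $s$ and loses only $O(t^2)$ off the axis. Expansion bounds the Dirichlet energy from below.

\subsubsection{Outline of proof of the main theorem}
For $\re s>0$ we write the transfer operator twisted by $\rho$ as $K(s)J_\rho$. Here $K(s)$ is symmetric and $J_\rho$ is a unitary involution. As in \cite{HM,CMN}, strong convergence reduces the problem to the regular representation. We must then invert $1-K(s)J_\lambda$ where its Neumann series diverges.

For real $s>0$, a method of images shows that $1+K(s)$ is positive definite. Invertibility then becomes a question about a quadratic form on the Cayley tree of $\Gamma$, an analogue of the Bethe Hessian of a graph \cite{SKZ}. Completing squares, we bound this form below by $\|(1-A)x\|^2$, where $A$ is a weighted shift on the tree. For $s<\delta/2$ this shift eventually expands every vector, so the form is coercive. In this way the divergence of the Poincar\'e series at exponent $2s$ is what produces invertibility.

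Near $\delta/2$, a solution of an operator Riccati equation turns $1-KJ_\rho$ into an equivalent operator $1-\widetilde KJ_\rho$. The equation is an operator version of the ratio systems of Angel--Friedman--Hoory \cite{AFH}. We show that a non-zero solution bifurcates at $\delta/2$, and that $\widetilde KJ_\lambda$ has spectral radius less than one on the left of a parabola.

\subsection{Structure of the paper}
Section \ref{sec:prelim} sets up the transfer operator. Theorem \ref{thm:exp} is proved in \S\ref{sec:exp}. The interval $(0,\delta/2)$ is treated in \S\ref{sec:pos}, and the proof of Theorem \ref{thm:main} is completed in \S\ref{sec:main}.

\subsection{Notation}
We write $s=\sigma+it$. The constants $c,C>0$ and all implied constants depend only on the Schottky data of $\Gamma$, and may change from line to line. The unit disk is $\D$. The transpose and the adjoint of a matrix $T$ are $T^{\mathsf T}$ and $T^*$.

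\section{Preliminaries}\label{sec:prelim}

\subsection{Schottky groups and zeta functions}
We may assume that $\Gamma$ is a Schottky group of rank $m\geqslant2$, see \cite[Chapter 15]{Bor}. Thus there are open disks $D_1,\dots,D_{2m}\subset\C$ with real centers and disjoint closures. With $\bar j=j+m \bmod 2m$, the generator $\gamma_j$ maps the exterior of $D_j$ onto $D_{\bar j}$, and $\gamma_{\bar j}=\gamma_j^{-1}$.

For a finite-dimensional unitary representation $\rho$, the transfer operator acts on holomorphic functions by
\[
\mathcal L_{s,\rho}F(z)=\sum_{j\neq i}\gamma_j'(z)^s\rho(\gamma_j)^{-1}F(\gamma_jz),\qquad z\in D_i .
\]
The determinant $Z(s,\rho)=\det(1-\mathcal L_{s,\rho})$ is the twisted Selberg zeta function \cite{JNS}. By the theorem of Patterson--Perry \cite{PP} and the induction formula, \emph{the new resonances of $X'$ in $\re s>0$ are exactly the zeros of $Z(s,\rho_{X'})$ there}, see \cite[Proposition 2.1]{CMN}.

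\subsection{A symmetric form of the transfer operator}
Let $\iota(\zeta)=1/\zeta$. For $j\leqslant m$, let $\phi_j$ be the increasing real affine map from $\D$ onto $D_j$, and put $\phi_{\bar j}=\gamma_j\phi_j\iota$. Each $\phi_j$ is then a real M\"obius map from $\D$ onto $D_j$, and $\phi_{\bar j}=\gamma_j\phi_j\iota$ holds for all $j$. For $i\neq j$ set
\[
g_{ij}=\phi_{\bar j}^{-1}\gamma_j\phi_i=\iota\,\phi_j^{-1}\phi_i .
\]
Fix $r<1$ such that $g_{ij}(\overline\D)\subset r\D$ for all $i\neq j$. Expressions such as $|g'(\zeta)|^s$ denote the holomorphic extension from $(-1,1)$. By M\"obius covariance,
\begin{equation}\label{eq:kernel}
k_{ij}(\zeta,\omega):=\frac{|g_{ij}'(\zeta)|^s}{(1-g_{ij}(\zeta)\omega)^{2s}}
=\frac{|\phi_i'(\zeta)|^s\,|\phi_j'(\omega)|^s}{|\phi_i(\zeta)-\phi_j(\omega)|^{2s}} .
\end{equation}
This function is holomorphic near $\overline\D\times\overline\D$, and $k_{ij}(\zeta,\omega)=k_{ji}(\omega,\zeta)$.

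Let $\re s>0$, and put
\[
e_a(\zeta)=\Big(\frac{2s(2s+1)\cdots(2s+a-1)}{a!}\Big)^{1/2}\zeta^a,\qquad a\geqslant0,
\]
with the square root holomorphic in $s$ and positive for $s>0$. Then $\sum_ae_a(\zeta)e_a(\omega)=(1-\zeta\omega)^{-2s}$. We identify $x\in H:=\ell^2(\mathbb N_0)$ with the function $\sum_ax_ae_a$ on $\D$, and we write $\ee(\zeta)=(e_a(\zeta))_a\in H$.

Let $K_{ij}=K_{ij}(s)$ be the matrix of $f\mapsto|g_{ij}'|^s\,f\circ g_{ij}$ in the basis $(e_a)$. By \eqref{eq:kernel},
\begin{equation}\label{eq:Kij}
\ee(\zeta)^{\mathsf T}K_{ij}\,\ee(\omega)=k_{ij}(\zeta,\omega),\qquad K_{ij}^{\mathsf T}=K_{ji},\qquad
K_{ij}\,\ee(\omega)=|g_{ji}'(\omega)|^s\,\ee(g_{ji}\omega).
\end{equation}
The entries of $K_{ij}$ decay exponentially, locally uniformly in $s$. Put $K_{ii}=0$. Then $K(s)=(K_{ij})$ is a holomorphic family of symmetric trace class operators on $\Hh=H^{2m}$, and it is real for real $s$.

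For any unitary representation $(\rho,V)$, define $J_\rho$ on $\Hh\otimes V$ by
\[
(J_\rho x)_j=\rho(\gamma_j)^{-1}x_{\bar j}.
\]
This is a self-adjoint unitary operator. We write $K$ for $K\otimes1$. The substitution $F\mapsto(|\phi_j'|^sF\circ\phi_j)_j$ turns the formula for $\mathcal L_{s,\rho}$ into $KJ_\rho$. For finite-dimensional $\rho$, the traces of the powers of both operators are given by the same fixed point formula, so
\begin{equation}\label{eq:det}
Z(s,\rho)=\det(1-K(s)J_\rho),\qquad \re s>0 .
\end{equation}

For a block operator $T$ on $\Hh$, let $T_\dg$ be its block diagonal part and $T_\of=T-T_\dg$. If $Y=\operatorname{diag}(Y_j)$, we put $\check Y=\operatorname{diag}(Y_{\bar j})$, so that $J_\rho YJ_\rho=\check Y$. Let $\Ss$ be the space of block diagonal Hilbert--Schmidt operators. A central object is the map
\[
\Phi_s(Y)=(K\check YK)_\dg,\qquad\text{that is,}\qquad \Phi_s(Y)_i=\sum_{j\neq i}K_{ij}Y_{\bar j}K_{ji}.
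\]

\subsection{Topological pressure}
Let $P(\sigma)$ be the pressure of $-\sigma$ times the logarithmic derivative of the Bowen--Series map. It is real analytic, with $P'<0$ and $P(\delta)=0$. On $C([-r,r])^{2m}$ consider the operator
\[
(\mathsf L_\sigma h)_i=\sum_{j\neq i}|g_{ij}'|^\sigma\, h_{\bar j}\circ g_{ij}.
\]
We use two standard consequences of the Ruelle--Perron--Frobenius theorem \cite{PaPo}.

\begin{prop}\label{prop:RPF}
Let $\sigma\in\R$.
\begin{enumerate}[(1)]
\item For every continuous $h$, the sequence $e^{-nP(\sigma)}\mathsf L_\sigma^nh$ converges uniformly to $\psi\int h\,d\nu$. Here $\psi$ is a strictly positive function, and $\nu$ is a positive measure whose support meets each of the $2m$ intervals in an infinite set.
\item Let $\ell(w)$ be the displacement length of a word $w$. There is $\vartheta=\vartheta(\sigma)<1$ such that $\sum_we^{-\sigma\ell(w)}=e^{nP(\sigma)}(1+O_\sigma(\vartheta^n))$, where $w$ runs over the cyclically reduced words of length $n$.
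\end{enumerate}
\end{prop}

\subsection{Reduction to the regular representation}
Consider the open set
\[
\Omega=\{s:\ \re s>0 \text{ and } 1-K(s)J_\lambda\text{ is invertible}\}.
\]

\begin{lemma}\label{lem:transfer}
Let $(X_n)$ be strongly convergent and let $\mathcal K\subset\Omega$ be compact. For large $n$, the surface $X_n$ has no new resonances in $\mathcal K$.
\end{lemma}

\begin{proof}
Write $\rho_n=\rho_{X_n}$. For a finite sum $S=\sum_\gamma S_\gamma\otimes\gamma$ with compact coefficients $S_\gamma$, put $S_\rho=\sum_\gamma S_\gamma\otimes\rho(\gamma)$. We have
\begin{equation}\label{eq:amplify}
\limsup_n\|S_{\rho_n}\|\leqslant\|S_\lambda\| .
\end{equation}
Indeed, $(\rho_n)$ defines a $*$-homomorphism from $C^*_r(\Gamma)$ to bounded sequences modulo null sequences, and $*$-homomorphisms are completely contractive. This proves \eqref{eq:amplify} for matrix coefficients, and the general case follows by approximation.

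Let $s\in\Omega$. The inverse of $1-K(s)J_\lambda$ lies in the unital $C^*$-algebra generated by $K(s)J_\lambda$. Hence there is an $S$ as above with $\|(1+S_\lambda)(1-K(s)J_\lambda)-1\|<\frac14$. By \eqref{eq:amplify}, the corresponding norm for $\rho_n$ is less than $\frac13$ for large $n$. As $\|S_\rho\|$ is bounded independently of $\rho$, it stays below $\frac12$ on a fixed neighbourhood of $s$. On this neighbourhood $1-KJ_{\rho_n}$ is injective, so \eqref{eq:det} does not vanish. Finitely many such neighbourhoods cover $\mathcal K$.
\end{proof}

\begin{lemma}\label{lem:haagerup}
Let $T$ be a Hilbert--Schmidt operator on $\Hh$ with $T_\dg=0$. Suppose that $\Psi_T(Y)=(T\check YT^*)_\dg$ has spectral radius less than one on $\Ss$. Then $TJ_\lambda$ has spectral radius less than one.
\end{lemma}

\begin{proof}
Because $T_\dg=0$, we have $(TJ_\lambda)^n=\sum_wT_w\otimes\lambda(w)$, where $w=\gamma_{j_1}^{-1}\cdots\gamma_{j_n}^{-1}$ runs over the reduced words of length $n$. The operator $T_w$ has a single non-zero block column, whose $i$-th entry is $T_{ij_1}T_{\bar j_1j_2}\cdots T_{\bar j_{n-1}j_n}$. Hence $\sum_w\|T_w\|_{\mathrm{HS}}^2=\tr\Psi_T^n(1)$. By Haagerup's inequality \cite{Haa},
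\[
\|(TJ_\lambda)^n\|\leqslant\Big\|\sum_w\|T_w\|\lambda(w)\Big\|\leqslant(n+1)\big(\tr\Psi_T^n(1)\big)^{1/2}.
\]
Finally, $\Psi_T(1)\in\Ss$ and $\tr\Psi_T^n(1)\leqslant\|T\|^2_{\mathrm{HS}}\|\Psi_T^{n-1}(1)\|$, which decays exponentially.
\end{proof}

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

Let $s$ be a new resonance of an $\epsilon$-expander cover $X'$. Since $\epsilon\leqslant2$, we may take $c\leqslant\frac14$ and assume that $\sigma\leqslant\frac12$. We also assume that $|t|\leqslant t_1\leqslant1$.

\subsection{The outgoing condition}
The surface $X'$ is the union of its convex core $N'$ and of funnels. A funnel has the metric $d\tau^2+\cosh^2\tau\,dy^2$, with $\tau\geqslant0$ and $y\in\R/\ell\mathbb Z$. These coordinates extend to disjoint collars $-w\leqslant\tau\leqslant0$ inside $N'$. The width $w\in(0,1]$ depends only on $X$, because collars in $X$ lift to $X'$.

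We expand functions in the orthonormal basis $\ell^{-1/2}e^{iky}$, $k\in\frac{2\pi}\ell\mathbb Z$. The eigenvalue equation becomes
\begin{equation}\label{eq:ode}
v''+\tanh\tau\,v'-k^2\cosh^{-2}\tau\,v+s(1-s)v=0 .
\end{equation}
This is a P\"oschl--Teller equation, cf.\ \cite{GZ}. For large $\re s$, its square integrable solution is a multiple of the Ferrers function $(\cosh\tau)^{-1/2}\mathsf P^{1/2-s}_{-1/2+ik}(\tanh\tau)$. By \cite[\S14.5(i)]{DLMF} we can normalize this solution $v_{s,k}$ by
\[
v_{s,k}(0)=\frac1{\Gamma(\frac{s+1+ik}2)\Gamma(\frac{s+1-ik}2)},\qquad
-v'_{s,k}(0)=\frac2{\Gamma(\frac{s+ik}2)\Gamma(\frac{s-ik}2)},
\]
where $\Gamma(\cdot)$ is Euler's function. It is then entire in $s$. For $\sigma\leqslant\frac12$, the reflection formula shows that $(v_{s,k}(0),-v_{s,k}'(0))$ is a non-zero multiple of
\[
\big(\cosh\pi k+\cos\pi s,\ \ \Theta_k\,(\cosh\pi k-\cos\pi s)\big),\qquad
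\Theta_k=2\prod_\pm\frac{\Gamma(\frac{2-s\pm ik}2)}{\Gamma(\frac{1-s\pm ik}2)} .
\]
The number $\Theta_k$ is positive when $t=0$, and $\Gamma(z+\frac12)/\Gamma(z)$ has bounded logarithmic derivative on $\re z\geqslant\frac14$. Put $L=1+|\sigma|$. Together with Stirling's formula, this gives
\begin{equation}\label{eq:theta}
|\arg\Theta_k|\leqslant C|t|\ \text{ for all }k,\qquad |\Theta_k|\asymp L\ \text{ for }|k|\leqslant1 .
\end{equation}

The resolvent $R$ of $X'$ commutes with averaging over the fibres of $X'\to X$. Since $s$ is new, there is $f\in C_c^\infty(X')$ with zero fibre sums such that $R(s')f$ has a pole at $s'=s$. Let $u\neq0$ be the leading Laurent coefficient. It has zero fibre sums and satisfies $\Delta u=s(1-s)u$. Being real analytic, it does not vanish identically on $N'$.

Beyond the support of $f$, the Wronskian of $v_{s',k}$ and the $k$-th Fourier coefficient of $R(s')f$ vanishes for large $\re s'$, and hence for all $s'$. So in each funnel the Fourier coefficient $u_k$ is a multiple of $v_{s,k}$. This means that there are numbers $a_k$ with
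\begin{equation}\label{eq:ak}
u_k(0)=(\cosh\pi k+\cos\pi s)a_k,\qquad -u_k'(0)=\Theta_k(\cosh\pi k-\cos\pi s)a_k .
\end{equation}

\subsection{Green's formula}
Put $E=\int_{N'}|\nabla u|^2$ and $\|u\|^2=\int_{N'}|u|^2$. From now on, sums over $k$ include a sum over the funnels. Green's formula and \eqref{eq:ak} give
\begin{equation}\label{eq:green}
E+(s^2-s)\|u\|^2+\sum_kb_k|a_k|^2=0,
\end{equation}
where
\[
b_k=\Theta_k\big(\cosh^2\pi k-|\cos\pi s|^2-2i\cosh\pi k\,\im\cos\pi s\big).
\]
We have $|\cos\pi s|^2\leqslant1+Ct^2$ and $|\im\cos\pi s|\leqslant C|t|$. If $t_1$ is small, \eqref{eq:theta} therefore yields $\re b_k\geqslant0$ for $|k|>1$, and $\re b_k\geqslant-Ct^2L$ for $|k|\leqslant1$.

Let $|k|\leqslant1$ and $h_k=L^2|u_k|^2+|u_k'|^2$. By \eqref{eq:theta} and \eqref{eq:ak} we have $|a_k|^2\leqslant CL^{-2}h_k(0)$. By \eqref{eq:ode} we have $|h_k'|\leqslant CLh_k$, so that $h_k(0)\leqslant CL\int_{-w/L}^0h_k\,d\tau$. Summing over $k$,
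\[
L\sum_{|k|\leqslant1}|a_k|^2\leqslant C\,(E+L^2\|u\|^2).
\]
The real part of \eqref{eq:green} now gives
\[
E+(\sigma^2-\sigma-t^2)\|u\|^2\leqslant Ct^2\big(E+(1+\sigma^2)\|u\|^2\big).
\]
We decrease $t_1$ so that $Ct_1^2\leqslant\frac12$ and absorb the terms $E$ and $\sigma^2\|u\|^2$ on the right. With a new constant $C$, this leaves
\begin{equation}\label{eq:sigma}
\sigma\geqslant\frac{E}{2\|u\|^2}-Ct^2 .
\end{equation}

\subsection{Finishing the proof of Theorem \ref{thm:exp}}
It remains to show that $E\geqslant c\epsilon\|u\|^2$. This is the argument of Brooks and Burger. Write $\rho=\rho_{X'}$, and regard $u$ as a $\rho$-equivariant vector-valued function $U$ on the convex hull of the limit set. Let $F$ be a compact fundamental domain in the hull. Let $F^+$ be the intersection of the hull with a ball containing $F$ and all $\gamma_jF$.

If $v$ is the mean of $U$ over $F$, then $\rho(\gamma_j)v$ is its mean over $\gamma_jF$. The Poincar\'e inequality on the convex set $F^+$ gives
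\[
\int_F\|U-v\|^2+\sum_j\|\rho(\gamma_j)v-v\|^2\leqslant C\int_{F^+}\|\nabla U\|^2\leqslant CE .
\]
By expansion, the sum over $j$ is at least $4m\epsilon\|v\|^2$. Hence $\epsilon\|u\|^2\leqslant CE$, and \eqref{eq:sigma} proves the theorem. \qed

\section{Exploiting positivity}\label{sec:pos}

In this section $s$ is real and positive, so $K$ is self-adjoint. Our goal is the following.

\begin{prop}\label{prop:interval}
The interval $(0,\delta/2)$ is contained in $\Omega$.
\end{prop}

\subsection{A method of images}
The positivity of the kernel $(1-\zeta\omega)^{-2s}$ on a single disk is an instance of reflection positivity \cite{NO}. We need a version for several disks at once. Its proof uses the weighted Dirichlet integral familiar from \cite{CS}.

\begin{lemma}\label{lem:positive}
For every $s>0$, the operator $1+K(s)$ is positive and invertible.
\end{lemma}

\begin{proof}
For real functions of $q=x+iy$ in the upper half-plane, put
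\[
\mathcal E(U,U')=\int_{y>0}\nabla U\cdot\nabla U'\,y^{2s}\,dx\,dy .
\]
Call $U$ harmonic if $\operatorname{div}(y^{2s}\nabla U)=0$. For real $z$, the function $N_z(q)=|q-z|^{-2s}$ is harmonic. Let $z\in D_i\cap\R$, and let $p$ and $R$ be the center and radius of $D_i$. Define
\[
U_z(q)=\begin{cases}N_z(q),&q\notin D_i,\\[2pt] R^{2s}\,|R^2-(z-p)(q-p)|^{-2s},&q\in D_i .\end{cases}
\]
The two expressions agree on $\partial D_i$. The second one is a multiple of $N_{z^*}$, where $z^*$ is the reflection of $z$ in $\partial D_i$, or a constant if $z=p$. So $U_z$ is Lipschitz, has finite energy, and is smooth and harmonic inside every disk $D_j$.

Let $z'\in D_j\cap\R$. Integrating by parts outside a small half-disk around $z'$, we find
\[
\mathcal E(U_z,N_{z'})=c_sU_z(z'),\qquad c_s=2s\int_0^\pi\sin^{2s}\alpha\,d\alpha>0 .
\]
There is no contribution from $y=0$, where the weight vanishes, or from infinity, where $U_z\to0$.

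The function $N_{z'}-U_{z'}$ vanishes outside $D_j$ and on $\partial D_j$, while $U_z$ is harmonic in $D_j$. Integrating by parts the other way gives $\mathcal E(U_z,N_{z'}-U_{z'})=0$, since a half-circle of radius $\varrho$ around $z'$ contributes only $O(\varrho)$. Therefore
\[
\mathcal E(U_z,U_{z'})=c_sU_z(z'),
\]
and $U_z(z')$ is a positive semidefinite kernel on $\bigcup_jD_j\cap\R$.

Now write $z=\phi_i(\zeta)$ and $z'=\phi_j(\omega)$. The quantity $|\phi_i'(\zeta)|^s|\phi_j'(\omega)|^sU_z(z')$ equals $k_{ij}(\zeta,\omega)$ if $i\neq j$. It equals $(1-\zeta\omega)^{-2s}$ if $i=j$: this is clear for an affine chart, and follows in general by covariance under the real automorphisms of $\D$. In both cases it is $\ee(\zeta)^{\mathsf T}(1+K)_{ij}\,\ee(\omega)$. The vectors $\ee(\zeta)$ with $\zeta\in(-1,1)$ span a dense subspace of $H$, so $1+K\geqslant0$.

This argument used only that the disks have disjoint closures. It therefore applies to the charts $\phi_j(\zeta/\beta)$ with $\beta<1$ close to $1$. Let $K^\beta$ be the operator defined by these charts through the last expression in \eqref{eq:kernel}. Then $K=SK^\beta S$, where $S=\operatorname{diag}(\beta^{s+a})_{a\geqslant0}$ in each block. Hence $1+K\geqslant1-S^2\geqslant1-\beta^{2s}>0$.
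\end{proof}

\subsection{Growth below $\delta/2$}

\begin{lemma}\label{lem:growth}
Let $0<s<\delta/2$. For all large $n$ we have $\Phi_s(1)\leqslant\frac14+\frac14\Phi_s^n(1)$.
\end{lemma}

\begin{proof}
Let $x\in H$ correspond to the function $f$ on $\D$, and fix an index $p$. By definition,
\[
\langle\Phi_s^n(1)_p\,x,x\rangle=\sum_{j_1,\dots,j_n}\|K_{j_n\bar j_{n-1}}\cdots K_{j_2\bar j_1}K_{j_1p}\,x\|^2 .
\]
The norm of a vector in $H$ is at least the modulus of the corresponding function at $0$. Hence
\begin{equation}\label{eq:lower}
\langle\Phi_s^n(1)_p\,x,x\rangle\geqslant\sum_i(\mathsf L_{2s}^nh)_i(0),
\end{equation}
where $h_{\bar p}=|f|^2$ and the other components of $h$ vanish.

Suppose that the lemma fails. Then for some $p$ and infinitely many $n$ there are unit vectors $x_n$ with
\begin{equation}\label{eq:fail}
\langle\Phi_s(1)_p\,x_n,x_n\rangle>\tfrac14+\tfrac14\langle\Phi^n_s(1)_p\,x_n,x_n\rangle .
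\end{equation}
Along a subsequence, $x_n$ converges weakly to some $x$. As $\Phi_s(1)_p$ is compact, \eqref{eq:fail} shows that $x\neq0$. The corresponding functions $f_n$ converge to $f\not\equiv0$ uniformly on $[-r,r]$.

Since $f$ has finitely many zeros in $[-r,r]$, the limiting function $h$ has $\int h\,d\nu>0$. By Proposition \ref{prop:RPF}(1), the operators $e^{-nP(2s)}\mathsf L_{2s}^n$ are uniformly bounded, and the right side of \eqref{eq:lower} for $x_n$ is eventually at least a positive multiple of $e^{nP(2s)}$. But $P(2s)>0$, while the left side of \eqref{eq:fail} is bounded. This is a contradiction.
\end{proof}

\subsection{Completing squares on the tree}

\begin{proof}[Proof of Proposition \ref{prop:interval}]
Let $0<s<\delta/2$. Write $J=J_\lambda$ and $W=1+K$, and let $\Pi=(1+J)/2$, an orthogonal projection. By Lemma \ref{lem:positive},
\[
1-KJ=(2\Pi-W)J=-W(1-2W^{-1}\Pi)J .
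\]
This is invertible if and only if $1-2\Pi W^{-1}\Pi$ is. It therefore suffices to show that the form
\[
\mathfrak q(x)=\langle W^{-1}x,x\rangle-\tfrac12\|x\|^2
\]
is coercive on the range of $\Pi$.

Consider the tree with vertex set $\Gamma$ and edges $\{g,\gamma_jg\}$. Such an edge has the label $j$ at $g$ and the label $\bar j$ at $\gamma_jg$. The equation $Jx=x$ says that $x_j(g)=x_{\bar j}(\gamma_jg)$. So $x$ is a family of vectors $x_e\in H$ indexed by the edges. With $|x|^2=\sum_e\|x_e\|^2=\frac12\|x\|^2$, we have
\begin{equation}\label{eq:form}
\mathfrak q(x)=\sum_{g\in\Gamma}\langle W^{-1}x(g),x(g)\rangle-|x|^2 .
\end{equation}

Let $y\in\Hh$ and fix an index $p$. Let $\hat y$ have $p$-th component $y_p$ and all other components zero. Then $y=W\hat y+y'$, where $y'_p=0$ and $y_j'=y_j-K_{jp}y_p$ for $j\neq p$. Since $\hat y\perp y'$ and $W_{pp}=1$,
\begin{equation}\label{eq:square}
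\langle W^{-1}y,y\rangle=\|y_p\|^2+\langle W^{-1}y',y'\rangle\geqslant\|y_p\|^2+\|W\|^{-1}\sum_{j\neq p}\|y_j-K_{jp}y_p\|^2 .
\end{equation}

Fix an end of the tree. At each vertex, call the edge leading towards this end the parent edge, and the other edges its children. Each edge is the parent edge at one of its endpoints and a child at the other. Define a bounded operator $A$ on edge families by
\[
(Ax)_e=K_{jp}\,x_{e'},
\]
where $e$ is a child of $e'$, and $j,p$ are the labels of $e,e'$ at their common vertex. We apply \eqref{eq:square} at every vertex, with $p$ the label of the parent edge. The terms $\|y_p\|^2$ add up to exactly $|x|^2$, so \eqref{eq:form} gives
\begin{equation}\label{eq:sos}
\mathfrak q(x)\geqslant\|W\|^{-1}\,|(1-A)x|^2 .
\end{equation}

Distinct edges have disjoint sets of descendants in generation $n$. Hence
\[
|A^nx|^2=\sum_e\langle\Phi_s^n(1)_{p(e)}\,x_e,x_e\rangle,
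\]
where $p(e)$ is the label of $e$ at the vertex where it is the parent edge. Lemma \ref{lem:growth} now provides an $n$ such that
\[
|Ax|^2\leqslant\tfrac14|x|^2+\tfrac14|A^nx|^2\qquad\text{for all }x .
\]
A sequence with $|x|=1$ and $|(1-A)x|\to0$ would give $1\leqslant\frac12$. So $1-A$ is bounded below, and $\mathfrak q$ is coercive by \eqref{eq:sos}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $s_0=\delta/2$ and $z=s-s_0$. The remaining step is to describe $\Omega$ near $s_0$.

\begin{prop}\label{prop:horn}
There are $r_0,C>0$ such that $\Omega$ contains all $s$ with $|z|<r_0$ and $\re z<-C(\im z)^2$.
\end{prop}

\subsection{A substitute for the functional equation}

\begin{lemma}\label{lem:FE}
Let $Y\in\Ss$ be small. Put $M=\check Y$ and $G=(1-KM)^{-1}K$, and suppose that
\begin{equation}\label{eq:riccati}
G_\dg=(1-YM)^{-1}Y .
\end{equation}
Set $\widetilde K=(1-YM)G_\of$. Then $\widetilde K_\dg=0$, and for every unitary representation $\rho$,
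\begin{equation}\label{eq:FE}
1-KJ_\rho=(1-KM)(1-YM)^{-1}(1-\widetilde KJ_\rho)(1-J_\rho M).
\end{equation}
\end{lemma}

\begin{proof}
Write $J=J_\rho$. We have $1-KJ=(1-KM)(1-G(J-M))$. By \eqref{eq:riccati} and the relation $YJ=JM$,
\[
1-G_\dg(J-M)=(1-YM)^{-1}(1-JM).
\]
Moreover $G_\of(J-M)=G_\of J(1-JM)$. Subtracting the second identity from the first gives \eqref{eq:FE}.
\end{proof}

For a $(q+1)$-regular graph, where the off-diagonal blocks of $K$ all equal a scalar $u$, the non-zero scalar solution of \eqref{eq:riccati} replaces $u$ by $1/(qu)$. In that case \eqref{eq:FE} is the functional equation of the Ihara zeta function.

\subsection{The leading eigenvalue of $\Phi_s$}
On $\Ss$ consider the symmetric bilinear form $B(Y,Y')=\tr(Y\check Y')$. Since
\begin{equation}\label{eq:sym}
B(\Phi_sY,Y')=\tr(K\check YK\check Y'),
\end{equation}
the map $\Phi_s$ is symmetric with respect to $B$. Put $K_0=K(s_0)$, $K_1=K'(s_0)$ and $\kappa=-2P'(\delta)>0$.

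\begin{lemma}\label{lem:perron}
For real $s>0$, the number $e^{P(2s)}$ is an algebraically simple eigenvalue of $\Phi_s$ on $\Ss$, and the rest of the spectrum lies in a strictly smaller disk. At $s=s_0$ there is a real symmetric eigenvector $Y_0$ with
\[
B(Y_0,Y_0)=1,\qquad 2\tr(K_1\check Y_0K_0\check Y_0)=-\kappa,\qquad b:=\tr\big((K_0\check Y_0)^3\big)>0 .
\]
\end{lemma}

\begin{proof}
Identify $\Ss$ with $(H\otimes H)^{2m}$. The blocks of $\Phi_s$ are then $K_{ij}\otimes K_{ij}$, so $\Phi_s$ is of trace class. The weighted composition operator attached to a cyclically reduced word $w$ has trace $e^{-s\ell(w)}/(1-e^{-\ell(w)})$. Since $\ell(w)\geqslant cn$ for such words of length $n$, Proposition \ref{prop:RPF}(2) gives
\[
\tr\Phi_s^n=\sum_w\frac{e^{-2s\ell(w)}}{(1-e^{-\ell(w)})^2}=e^{nP(2s)}\big(1+O_s(\vartheta^n)\big)
\]
for some $\vartheta<1$. Thus $\det(1-\xi\Phi_s)/(1-\xi e^{P(2s)})$ is holomorphic and has no zeros in $|\xi|<e^{-P(2s)}/\vartheta$. This proves the first assertion.

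Now let $s=s_0$, so that $\Phi_{s_0}^n$ converges to a projection of rank one. Consider the cone of all $Y\in\Ss$ of the form
\[
Y_j=\int_{-r}^r\ee(\zeta)\ee(\zeta)^{\mathsf T}\,d\mu_j(\zeta),
\]
with finite non-negative measures $\mu_j$. It is preserved by $\Phi_{s_0}$, by \eqref{eq:Kij}. It is closed, because the mass of $\mu_j$ is the $(0,0)$ entry of $Y_j$.

Start with all $\mu_j$ equal to the unit mass at $0$, and let $Y_0=\lim_n\Phi_{s_0}^nY$. The mass of the $i$-th component of $\Phi_{s_0}^nY$ is $(\mathsf L_\delta^n1)_i(0)$, which has a positive limit by Proposition \ref{prop:RPF}(1). So $Y_0$ is an eigenvector in the cone, and all its measures are non-zero.

By \eqref{eq:Kij}, the numbers $B(Y_0,Y_0)=\tr((K_0\check Y_0)^2)$ and $b$ are sums of integrals of products $k_{ij}k_{ji}$ and $k_{ij}k_{jl}k_{li}$ respectively, with distinct indices. These kernels are positive at real points, and $2m\geqslant3$. Hence both numbers are positive, and we may rescale $Y_0$ so that $B(Y_0,Y_0)=1$.

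By symmetry, $B(\cdot,Y_0)$ is the corresponding left eigenvector. The derivative of the eigenvalue at $s_0$ is therefore $B(\Phi'_{s_0}Y_0,Y_0)$, which equals $2\tr(K_1\check Y_0K_0\check Y_0)$ by \eqref{eq:sym}. It also equals $2P'(\delta)=-\kappa$.
\end{proof}

\subsection{The second solution}

\begin{proof}[Proof of Proposition \ref{prop:horn}]
Let $\mathcal F(s,Y)\in\Ss$ be the left side of \eqref{eq:riccati} minus the right side. It is holomorphic near $(s_0,0)$. Because $K_\dg=0$,
\begin{equation}\label{eq:expand}
\mathcal F(s,Y)=(\Phi_s-1)Y+(K\check YK\check YK)_\dg+O(\|Y\|^3).
\end{equation}
Following Crandall--Rabinowitz \cite{CR}, we substitute $Y=\theta(Y_0+Y')$, with $\theta\in\C$ and $B(Y',Y_0)=0$. The map $\theta^{-1}\mathcal F$ is holomorphic in $(\theta,z,Y')$ and vanishes at the origin. Its derivative there with respect to $(z,Y')$ is
\[
(z,Y')\longmapsto z\,\Phi_{s_0}'Y_0+(\Phi_{s_0}-1)Y' .
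\]
This is an isomorphism onto $\Ss$ by Lemma \ref{lem:perron}. The implicit function theorem gives solutions $z(\theta),Y'(\theta)=O(\theta)$.

Pairing the equation with $Y_0$ by means of $B$, we get $-\kappa z+b\theta=O(\theta^2)$. As $b\neq0$, we can use $z$ as the parameter. We obtain a holomorphic family of solutions of \eqref{eq:riccati},
\begin{equation}\label{eq:Y}
Y(s)=\frac{\kappa z}b\,Y_0+O(z^2).
\end{equation}

The operator $\widetilde K$ of Lemma \ref{lem:FE} then satisfies
\[
\widetilde K=K_0+z\dot K+O(z^2),\qquad \dot K=K_1+\frac\kappa b\,(K_0\check Y_0K_0)_\of .
\]
Both $K_0$ and $\dot K$ are real and symmetric. The diagonal blocks of $\check Y_0K_0\check Y_0$ vanish, so the subscript $\of$ can be dropped in the following trace:
\[
2\tr(\dot K\check Y_0K_0\check Y_0)=-\kappa+\frac{2\kappa}b\tr\big((K_0\check Y_0)^3\big)=\kappa .
\]
Thus passing from $K$ to $\widetilde K$ reverses the sign of the first variation.

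The map $\Psi_{\widetilde K}$ of Lemma \ref{lem:haagerup} is a perturbation of $\Phi_{s_0}$ of size $O(|z|)$. For small $z$, its spectrum consists of a part inside a fixed disk of radius less than one, and of one simple eigenvalue. By first order perturbation theory, this eigenvalue is
\[
B(\Psi_{\widetilde K}Y_0,Y_0)+O(|z|^2)=\tr(\widetilde K\check Y_0\widetilde K^*\check Y_0)+O(|z|^2)=1+\kappa\re z+O(|z|^2).
\]
Its modulus is less than one if $|z|<r_0$ and $\re z<-C(\im z)^2$, for suitable $r_0$ and $C$. For such $z$, Lemma \ref{lem:haagerup} shows that $1-\widetilde KJ_\lambda$ is invertible. The other factors in \eqref{eq:FE} are invertible because $Y$ is small. Hence $s\in\Omega$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:main}}
There are no resonances with $\sigma>\delta$, so the upper bound in \eqref{eq:main} follows from Theorem A.

For the lower bound, recall that $\|\frac1{2m}\sum_j\lambda(\gamma_j)\|=\sqrt{2m-1}/m<1$. By strong convergence, $X_n$ is an $\epsilon_0$-expander cover for large $n$, where $\epsilon_0>0$ depends only on $m$. By Theorem \ref{thm:exp} there are $a,t_0>0$, depending only on $X$, such that for these $n$ all new resonances with $|t|\leqslant t_0$ have $\sigma\geqslant a$.

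Let $r_0$ and $C$ be as in Proposition \ref{prop:horn}. By Proposition \ref{prop:interval}, the open set $\Omega$ contains the compact interval $[a,\delta/2-r_0/2]$. After decreasing $t_0$, it contains all $s$ with real part in this interval and $|t|\leqslant t_0$. We may also assume that $t_0<r_0/2$. By Proposition \ref{prop:horn}, the compact set
\[
\{s:\ |t|\leqslant t_0,\ \ a\leqslant\sigma\leqslant\delta/2-Ct^2-\eta\}
\]
then lies in $\Omega$ for every $\eta>0$. By Lemma \ref{lem:transfer}, it contains no new resonance of $X_n$ for large $n$. \qed

\begin{proof}[Proof of Corollary \ref{cor:random}]
Realize the $X_n$ on one probability space. Apply \cite{BC} to the countably many elements of $\C[\Gamma]$ with coefficients in $\mathbb Q(i)$. Every subsequence then has a further subsequence which is almost surely strongly convergent, and in particular eventually connected. Theorem \ref{thm:main} applies along it, with constants depending only on $X$. So the probability of failure tends to zero.
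\end{proof}

\subsection{The horn contains resonances}\label{sec:nonempty}
For completeness we show that the two resonance-free regions are separated at $\delta/2$. Log-determinants at a real point were used for a similar purpose on graphs by McKenzie \cite{McK}.

\begin{prop}
If $(X_n)$ is strongly convergent, every disk centered at $\delta/2$ contains a new resonance of $X_n$ for all large $n$.
\end{prop}

\begin{proof}
Write $\rho_n=\rho_{X_n}$ and $d_n=\dim\rho_n$, and put $u_n=d_n^{-1}\log|Z(\cdot,\rho_n)|$. By \eqref{eq:det}, these functions are uniformly bounded above near $s_0$.

The algebra $C^*_r(\Gamma)$ has a unique tracial state \cite{Pow}, so $d_n^{-1}\tr\rho_n(\gamma)\to0$ for $\gamma\neq1$. Suppose that $T$ is of trace class, that $T_\dg=0$, and that $TJ_\lambda$ has spectral radius less than one. By \eqref{eq:amplify}, the series $\sum_k\frac1{kd_n}\tr(TJ_{\rho_n})^k$ converges uniformly for large $n$, and each of its terms tends to zero. Hence $d_n^{-1}\log|\det(1-TJ_{\rho_n})|\to0$.

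For real $s>s_0$ this applies to $T=K$, by Lemmas \ref{lem:haagerup} and \ref{lem:perron}, and gives $u_n(s)\to0$. For real $s<s_0$ close to $s_0$ it applies to $T=\widetilde K$. The operator $Y$ is of trace class by \eqref{eq:riccati}, so we can take determinants in \eqref{eq:FE}. As $(J_\rho M)^2=YM$ and the odd powers of $J_\rho M$ have trace zero, $u_n(s)$ tends to the real part of
\begin{align*}
\log\det(1-KM)&-\tfrac12\log\det(1-YM)\\
&=-\tfrac12B\big((\Phi_s-1)Y,Y\big)-\tfrac13\tr(KM)^3+O(z^4)\\
&=\tfrac16\tr(KM)^3+O(z^4)=\frac{\kappa^3z^3}{6b^2}+O(z^4).
\end{align*}
Here we used \eqref{eq:expand} and \eqref{eq:Y}. This limit is non-zero for small $z<0$.

Suppose that infinitely many $Z(\cdot,\rho_n)$ have no zeros in some small disk centered at $s_0$. By Harnack's theorem, a subsequence of the $u_n$ converges there to a harmonic function. Its restriction to the real axis is real analytic and vanishes for $s>s_0$, but not for $s<s_0$. This is a contradiction.
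\end{proof}

\end{document}
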